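\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Shape constraints and weak conditional convergence]{On the convex shape constraints that force weak conditional convergence, and a dichotomy in nonparametric estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Keywords}
Shape constraint, Markov kernel, weak conditional convergence, Archimedean copula, Extreme Value copula, dependence measure, minimax rate

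\begin{abstract}
Weak convergence of distributions usually says nothing about their conditional distributions, yet in several large families of copulas it forces almost all of them to converge. We determine, in every dimension, exactly which convex shape constraints have this effect. A shape constraint is any closed convex cone of measures that contains the constants and is inherited by subcubes. Conditional distributions converge in probability if and only if the cone excludes some ridge function in each conditioning direction. Convergence almost everywhere holds if and only if the members of the cone become bounded when smoothed in the response variable. The two criteria coincide precisely when there is one conditioning variable. For copulas with shape-constrained kernels we obtain a dichotomy: either Chatterjee's coefficient has no uniformly consistent estimator, or the whole kernel can be estimated at least as fast as under monotonicity. The criteria also yield the known theorems for Archimedean copulas and point to an example showing that their Extreme Value analogue fails as soon as one conditions on two coordinates.
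\end{abstract}

\section{Introduction}

Consider random vectors $(X_n,Y_n)$ converging in distribution to $(X,Y)$. The conditional distribution of $Y_n$ given $X_n$ need not approach that of $Y$ given $X$, since even independence is a limit of complete dependence. Dependence measures built from conditional distributions, such as $\zeta_1$ (see \cite{Tru}) and Chatterjee's $\xi$ (see \cite{AC,Cha,DSS}), are therefore not weakly continuous. This is a serious obstacle to inference (see \cite{BD}).

Kasper, Fuchs and Trutschnig \cite{KFT} found that the obstacle disappears for bivariate Archimedean and Extreme Value copulas. In these classes uniform convergence implies weak convergence of almost all conditional distributions, called weak conditional convergence, and they traced this back to convexity of the generating functions. Similar results are now known for multivariate Archimedean copulas \cite{Kas,KDT}, bivariate Archimax copulas \cite{DT} and stochastically monotone copulas \cite{SS} (see also \cite{AW}). Continuity of $\xi$ in elliptical and $\ell_1$-norm symmetric models is studied in \cite{AF}. These results treat one family at a time. The general criteria of Sweeting \cite{Swe} and Eder \cite{Ede} ask for equicontinuity of the conditional distributions, and so leave open which structural assumptions produce it.

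We answer this question for all convex shape constraints. By this we mean any property of a measure that is preserved by sums, positive multiples, limits, addition of constants and passage to a rescaled subcube. Monotonicity, convexity, their higher-order versions, supermodularity and subharmonicity are examples, as is the invariance that underlies Archimedean copulas. No smoothness is assumed, and the constraint need not be given by differential inequalities.

There turn out to be only two obstructions. The first is a \emph{ridge}, a direction $\theta$ such that every function of $\theta\cdot x$ satisfies the constraint. Its absence is necessary and sufficient for convergence of the conditional distributions in probability (Theorem \ref{th:ridge}). The second is a \emph{pole}, a singularity which smoothing in the response variable does not remove. Its absence is necessary and sufficient for convergence almost everywhere (Theorems \ref{th:pole} and \ref{th:cop}). With one conditioning variable the two obstructions coincide, and with more they differ.

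The classification has a quantitative side. For copulas whose conditional probabilities satisfy a shape constraint in $k$ variables, either $\xi$ cannot be estimated uniformly consistently, or one fixed estimator recovers the whole Markov kernel at the rate $n^{-1/(k+2)}$ (Theorem \ref{th:est}). Slower rates do not occur, and monotonicity is a worst case. For $k=1$, cube-root rates were known for Lipschitz kernels \cite{AW} and for regular monotone ones \cite{MD}.

The criteria show that Archimedean and Extreme Value copulas owe their behaviour to symmetries of different size. The Archimedean symmetry group has dimension $d-1$, so that conditioning on any number of coordinates is harmless. The Extreme Value group has dimension one, and we prove that the theorem of \cite{KFT} extends to $d$-variate Extreme Value copulas if and only if one conditions on a single coordinate (Theorem \ref{th:ev}).

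Some of the tools are classical. The Fourier argument in Lemma \ref{lem:reg} is that of Shapiro's Tauberian theorem \cite{Sha} (see also \cite{BS}). For differential constraints, ridges correspond to the wave cone of compensated compactness \cite{DPR,Tar}, and the gain of regularity by integrating out a variable is the idea of averaging lemmas \cite{GLPS}. To our knowledge the classification itself is new. It does not cover non-convex constraints such as log-concavity or total positivity.

Section 2 fixes notation. Section 3 introduces shape constraints and settles convergence in probability, and Section 4 settles convergence almost everywhere. Section 5 applies both results to copulas with constrained kernels, Section 6 treats Archimedean and Extreme Value copulas, and Section 7 is devoted to estimation.

\section{Notation and preliminaries}

Throughout, $k\geq1$, $l\geq0$ and $d=k+l$. Points of $\R^d$ are written as $z=(x,y)$, where $x\in\R^k$ is the conditioning variable. If $l=0$, the variable $y$ and all operations on it are omitted. We write $|\cdot|$ for the maximum norm, $\lambda$ for Lebesgue measure, $Q_j=(0,1)^j$, $Q=Q_d$, and $o=(o_k,o_l)$ for the centre of $Q$. The open cube with centre $z$ and side length $t$ is $B(z,t)$. For a function $\eta$ on $\R^j$ and a scale $t>0$ we put $\eta_t=t^{-j}\eta(\cdot/t)$. The letter $c$ denotes constants that may change from line to line. They may depend on the shape constraint and on fixed test functions, but not on $n$ or on scale parameters.

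For open $\Omega\subseteq\R^d$ let $\mathcal M(\Omega)$ be the space of signed Radon measures, i.e.\ the dual of $C_c(\Omega)$, with the vague topology. Locally integrable functions are identified with measures, and $\|\cdot\|_1$ denotes both the $L^1$ norm and the total variation norm. Convolution in the variable $y$ alone is written $\nu*_y\eta$. For a $\nu$-integrable function $\chi$ we define a measure on $\R^k$ by
$$
\nu_\chi(E)=\int \mathbf 1_E(x)\,\chi(x,y)\dd\nu(x,y).
$$

If $P$ is the law of $(X,Y)$, then $P^X$ is the law of $X$ and $K_P$ is a Markov kernel of $Y$ given $X$. If $P^X$ has a density $m_P$, then $P_\chi$ has the density $m_P(x)\int\chi(x,y)K_P(x,\mathrm dy)$. Weak convergence is metrized by the bounded Lipschitz metric $\beta$. Following \cite{KFT}, we write $P_n\xrightarrow{\mathrm{wcc}}P$ if $K_{P_n}(x,\cdot)\to K_P(x,\cdot)$ weakly for $P^X$-almost every $x$. The same notation is used for copulas.

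Let $\cC_k$ be the family of $(k+1)$-dimensional copulas whose first $k$ coordinates are independent, as in \cite{GJT}. Thus $\cC_1$ consists of all bivariate copulas. For $C\in\cC_k$ put $F_C(x,y)=K_C(x,[0,y])$. Besides the uniform metric $d_\infty$ we use
$$
D_1(C,C')=\|F_C-F_{C'}\|_1,\qquad \zeta_1(C)=3D_1(C,\Pi),\qquad
\xi(C)=6\iint (F_C(x,y)-y)^2\dd x\dd y,
$$
where $\Pi$ is the independence copula. The measure $\xi$ is called $r$ in \cite{KFT}. Weak conditional convergence implies $D_1$-convergence, which implies uniform convergence, and $\zeta_1$ and $\xi$ are Lipschitz continuous with respect to $D_1$.

\section{Shape constraints and ridges}

For $\nu\in\mathcal M(\Omega)$ and a cube $B=a+tQ\subseteq\Omega$ define $\nu^B\in\mathcal M(Q)$ by $\nu^B(E)=t^{-d}\nu(a+tE)$. For a function $g$ this means $g^B(z)=g(a+tz)$.

\begin{Def}
A set $\cS\subseteq\mathcal M(Q)$ is a \emph{shape constraint} if
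\begin{enumerate}
\item[(S1)] $\cS$ is a vaguely closed convex cone,
\item[(S2)] $\cS$ contains all constant functions, of either sign,
\item[(S3)] $\nu^B\in\cS$ for every $\nu\in\cS$ and every cube $B\subseteq Q$.
\end{enumerate}
A measure $\nu\in\mathcal M(\Omega)$ \emph{obeys} $\cS$ if $\nu^B\in\cS$ for every cube $B\subseteq\Omega$. The set of probability measures in $\cS$ is denoted by $\cP_\cS$.
\end{Def}

Let $\Gamma$ be the set of all $\kappa\in C_c(Q)$ with $\int\kappa\dd\nu\geq0$ for every $\nu\in\cS$. By (S2) each $\kappa\in\Gamma$ has integral zero. By (S1) and the bipolar theorem, $\nu$ obeys $\cS$ if and only if
\begin{equation}\label{eq:dual}
\int\kappa\Big(\frac{z-a}{t}\Big)\dd\nu(z)\geq0\qquad\text{whenever }\kappa\in\Gamma\text{ and }a+tQ\subseteq\Omega .
\end{equation}
In particular, if $\nu$ obeys $\cS$, then so does its convolution with a compactly supported nonnegative measure, on the open set where this convolution is defined.

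\begin{Def}
A shape constraint $\cS$ \emph{has a ridge} if there is $\theta\in\R^k\setminus\{0\}$ such that $(x,y)\mapsto g(\theta\cdot x)$ belongs to $\cS$ for every continuous $g:\R\to\R$.

It \emph{has no pole} if there is a smooth probability density $\eta$ with compact support in $(-\frac14,\frac14)^l$ such that, for every $\nu\in\cS$, the measure $\nu*_y\eta$ is a bounded function on $B(o,\frac14)$. Otherwise it \emph{has a pole}.
\end{Def}

For $l=0$, property (S3) shows that $\cS$ has no pole if and only if all its members are locally bounded functions. If $\cS$ has a ridge, then by (S1) it contains the surface measure of the hyperplane $\theta\cdot x=\theta\cdot o_k$. Smoothing in $y$ does not change this measure, so a constraint with a ridge has a pole.

\begin{Ex}\label{ex:basic}
(i) Any family of inequalities $p_i(\partial)\nu\geq0$, with real homogeneous polynomials $p_i$ of positive degree, defines a shape constraint. It has a ridge if and only if the $p_i$ have a common zero $(\theta,0)$ with $\theta\neq0$.

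(ii) For $V\subseteq\R^d$ let $\cS_V$ be given by $\partial_v\nu\geq0$ for all $v\in V$. If $V$ is a subspace, this means invariance along $V$. By (i), $\cS_V$ has no ridge if and only if the $x$-components of the elements of $V$ span $\R^k$. In that case it has no pole either. Indeed, choose $v_1,\dots,v_k\in V$ with linearly independent $x$-components. Let $\rho^\pm$ be the law of $\pm\sum S_iv_i$, where the $S_i$ are small independent positive random variables with smooth densities. For $\nu\in\cS_V$ and $G=\nu*_y\eta$ we have $G*\rho^+\leq G\leq G*\rho^-$ on $B(o,\frac14)$, and both bounds are convolutions of $\nu$ with smooth functions on $\R^d$.

(iii) The constraint $\Delta_x\nu\geq0$ has no ridge. For $k\geq2$ it contains $\log\|x-o_k\|_2$ and therefore has a pole.
\end{Ex}

Call $\cS$ \emph{degenerate} if all its members are constant in $y$. In that case every $P\in\cP_\cS$ has the same kernel, and there is nothing to study. The main result of this section covers all other constraints.

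\begin{Th}\label{th:ridge}
Let $l\geq1$. For a non-degenerate shape constraint $\cS$ the following are equivalent:
\begin{enumerate}
\item[(a)] If $P_n\to P$ weakly in $\cP_\cS$, then $\int\psi(y)K_{P_n}(\cdot,\mathrm dy)\to\int\psi(y)K_P(\cdot,\mathrm dy)$ in $P^X$-probability for every bounded continuous $\psi$.
\item[(b)] $\cS$ has no ridge.
\item[(c)] $P^X$ is absolutely continuous for every $P\in\cP_\cS$.
\item[(d)] For every Lipschitz function $\chi\in C_c(Q)$ there is a constant $c$ such that $\|P_\chi-P'_\chi\|_1\leq c\,\beta(P,P')^{1/2}$ for all $P,P'\in\cP_\cS$.
\end{enumerate}
\end{Th}

The proof takes two steps. The first uses the fact that a function with integral zero is small in $L^1$ as soon as its negative part is. For $\kappa\in\Gamma$ put $\bar\kappa=\int\kappa(\cdot,y)\dd y$, and for a finite signed measure $f$ on $\R^k$ put
$$
T^\kappa_tf(a)=t^{-k}\int\bar\kappa\Big(\frac{x-a}{t}\Big)\dd f(x),\qquad a\in\R^k .
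$$

\begin{Lemma}\label{lem:one}
Let $\chi\in C_c(\Omega)$ be nonnegative and Lipschitz, let $L\subseteq\Omega$ be a compact neighbourhood of its support, and let $\kappa\in\Gamma$. There are $c,t_0>0$ such that, for $t\leq t_0$, every $a\in\R^k$ and every $\nu\in\mathcal M(\Omega)$ obeying $\cS$,
\begin{equation}\label{eq:one}
T^\kappa_t\nu_\chi(a)\geq-c\,t^{1-k}\,|\nu|\big(L\cap((a+tQ_k)\times\R^l)\big)
\end{equation}
and $\|T^\kappa_t\nu_\chi\|_1\leq c\,t\,|\nu|(L)$. If $l=0$ and $f\in\cS$ is a function with $|f|\leq1$, extended by zero outside $Q$, then $\|T^\kappa_tf\|_1\leq c\,t$.
\end{Lemma}

\begin{proof}
Choose $t_0\leq 1$ so that $L$ contains the $t_0$-neighbourhood of the support of $\chi$. If $\chi(a,b)>0$, then $(a,b)+tQ\subseteq\Omega$. Hence \eqref{eq:dual} gives
$$
t^{-d}\iint\chi(a,b)\,\kappa\Big(\frac{x-a}{t},\frac{y-b}{t}\Big)\dd b\dd\nu(x,y)\geq0 .
$$
Replacing $\chi(a,b)$ by $\chi(x,y)$ turns the left-hand side into $T^\kappa_t\nu_\chi(a)$. Wherever the factor $\kappa$ is nonzero we have $x\in a+tQ_k$, $b\in y-tQ_l$ and $|\chi(a,b)-\chi(x,y)|\leq ct\mathbf 1_L(x,y)$. This proves \eqref{eq:one}.

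Integrating \eqref{eq:one} over $a$ shows that the negative part of $T^\kappa_t\nu_\chi$ has integral at most $ct|\nu|(L)$. Since $\int\bar\kappa=0$, the positive part has the same integral.

In the last case, $T^\kappa_tf(a)\geq0$ if $a+tQ$ is contained in $Q$ or disjoint from it. The remaining points $a$ form a set of measure at most $ct$, and $|T^\kappa_tf|\leq c$ everywhere. We conclude as before.
\end{proof}

The second step turns these bounds into regularity. Fix an even real Schwartz function $\Phi$ on $\R^k$ whose Fourier transform satisfies $\hat\Phi(\omega)=1$ for $|\omega|\leq1$ and $\hat\Phi(\omega)=0$ for $|\omega|\geq2$.

\begin{Lemma}\label{lem:reg}
Suppose that $\cS$ has no ridge, and let $\chi,L,\nu,f$ be as in Lemma \ref{lem:one}. Then $\nu_\chi$ is absolutely continuous, and for all $h>0$
\begin{equation}\label{eq:reg}
\|\nu_\chi-\Phi_h*\nu_\chi\|_1\leq c\,h\,|\nu|(L),\qquad \|f-\Phi_h*f\|_1\leq c\,h .
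\end{equation}
Moreover, any probability measures $P,P'$ on $\Omega$ obeying $\cS$ satisfy
\begin{equation}\label{eq:sqrt}
\|P_\chi-P'_\chi\|_1\leq c\,\beta(P,P')^{1/2}.
\end{equation}
The constants do not depend on $\nu$, $f$, $P$ or $P'$.
\end{Lemma}

\begin{proof}
The operator $T^\kappa_t$ is the Fourier multiplier $M_\kappa(t\omega)$, where $M_\kappa(\omega)=\int\kappa(z)e^{i\omega\cdot x}\dd z$ is smooth. Let $\theta\neq0$, and suppose that $M_\kappa(s\theta)=0$ for all $s>0$ and all $\kappa\in\Gamma$. By conjugation this holds for all real $s$, so the image of $\kappa\lambda$ under $z\mapsto\theta\cdot x$ vanishes. By \eqref{eq:dual}, $\cS$ then has a ridge, contrary to assumption.

By compactness there are therefore finitely many $\kappa_i\in\Gamma$ and $s_i>0$ such that $N(\omega)=\sum_i|M_{\kappa_i}(s_i\omega)|^2$ is positive for $1\leq|\omega|\leq4$. This annulus contains the support of $\hat\Phi(\omega/2)-\hat\Phi(\omega)$. Hence
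$$
\hat g^{(i)}(\omega)=\big(\hat\Phi(\omega/2)-\hat\Phi(\omega)\big)\,\overline{M_{\kappa_i}(s_i\omega)}\,/\,N(\omega)
$$
defines Schwartz functions $g^{(i)}$, and
$$
(\Phi_{h/2}-\Phi_h)*\nu_\chi=\sum_i g^{(i)}_h*T^{\kappa_i}_{s_ih}\nu_\chi .
$$
For small $h$, Lemma \ref{lem:one} bounds the $L^1$ norm of this function by $ch|\nu|(L)$. Thus $(\Phi_{2^{-j}h}*\nu_\chi)_j$ is a Cauchy sequence in $L^1$. Its limit is $\nu_\chi$, and summing the geometric series gives \eqref{eq:reg}. For $h$ bounded away from zero the estimate is trivial. The proof for $f$ is the same.

Finally, if $|g|\leq1$, then $(\Phi_h*g)(x)\chi(x,y)$ has bounded Lipschitz norm at most $c(1+1/h)$. By duality, $\|\Phi_h*(P_\chi-P'_\chi)\|_1\leq c(1+1/h)\beta(P,P')$. Together with \eqref{eq:reg} and the choice $h=\beta(P,P')^{1/2}$ this yields \eqref{eq:sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ridge}]
Assume (b). Lemma \ref{lem:reg} gives (d), after splitting $\chi$ into its positive and negative parts, and it gives (c) on letting $\chi\uparrow1$. If (b) fails, the normalized hyperplane measure violates (c).

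Assume (d), let $P_n\to P$ weakly, and let $\psi$ be bounded and continuous. Lipschitz functions $\chi\in C_c(Q)$ are dense in $L^1(P)$, and $\int|\psi-\chi|\dd P_n\to\int|\psi-\chi|\dd P$. Hence $\|(P_n)_\psi-P_\psi\|_1\to0$, and in particular $\|P_n^X-P^X\|_1\to0$. Writing $K\psi(x)=\int\psi(y)K(x,\mathrm dy)$, we obtain (a) from
$$
\int|K_{P_n}\psi-K_P\psi|\dd P^X\leq\|(P_n)_\psi-P_\psi\|_1+\|\psi\|_\infty\|P_n^X-P^X\|_1 .
$$

It remains to show that (a) fails if $\cS$ has a ridge with direction $\theta$. Take a member of $\cS$ that is not constant in $y$. Mollifying it, passing to a suitable subcube, adding a constant and normalizing, we obtain a smooth probability density $p\in\cS$ that is bounded, bounded away from zero and not constant in $y$. Let $m$ be its $x$-marginal. Choose a bounded continuous $\psi$ with $\int_{Q_l}\psi=0$ such that $u(x)=\int\psi(y)p(x,y)\dd y$ does not vanish identically.

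The probability measures $P_n$ with densities proportional to $p+1+\cos(n\theta\cdot x)$ belong to $\cP_\cS$ and converge weakly to $P=(p+1)/2$. However,
$$
K_{P_n}\psi(x)=\frac{u(x)}{m(x)+1+\cos(n\theta\cdot x)},\qquad K_P\psi(x)=\frac{u(x)}{m(x)+1},
$$
and $\cos(n\theta\cdot x)$ does not tend to zero in measure on the open set $\{u\neq0\}$.
\end{proof}

\section{Poles and weak conditional convergence}

We now turn to convergence almost everywhere. Since the law of $X$ may vary, the kernels are weighted by the marginal densities.

\begin{Th}\label{th:pole}
For every shape constraint $\cS$ the following are equivalent:
\begin{enumerate}
\item[(a)] If $P_n\to P$ weakly in $\cP_\cS$, then the densities $m_{P_n},m_P$ exist, and for $\lambda$-almost every $x$ we have $m_{P_n}(x)K_{P_n}(x,\cdot)\to m_P(x)K_P(x,\cdot)$ vaguely.
\item[(b)] $\cS$ has no pole.
\end{enumerate}
If $k=1$, they are also equivalent to
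\begin{enumerate}
\item[(c)] $\cS$ has no ridge.
\end{enumerate}
\end{Th}

\begin{Rem}
If $m_{P_n}\to m_P$ almost everywhere, for instance if the law of $X$ is fixed, the conclusion of (a) is exactly $P_n\xrightarrow{\mathrm{wcc}}P$. Thus uniform and weak conditional convergence coincide for the bivariate copulas whose doubly stochastic measures lie in any one constraint without a ridge. A single inequality $p(\partial)\mu_C\geq0$ as in Example \ref{ex:basic}(i), with $p(1,0)\neq0$, is enough. By Example \ref{ex:basic}(iii), (c) does not imply (b) for any $k\geq2$.
\end{Rem}

The proof rests on three lemmas. The first allows the conditioning point to move, which will be needed in Section 6.

\begin{Lemma}\label{lem:ae}
Suppose that $\cS$ has no pole. Let $P_n\to P$ weakly, where all measures are probability measures on an open set $\Omega=\Omega_1\times\Omega_2\subseteq\R^k\times\R^l$ and obey $\cS$. For $0\leq\psi\in C_c^\infty(\Omega_2)$ let $f_n,f$ be densities of $(P_n)_\psi,P_\psi$. If $x_n\to x_0\in\Omega_1$, each $x_n$ is a Lebesgue point of $f_n$, and $x_0$ is a Lebesgue point of $f$, then $f_n(x_n)\to f(x_0)$.
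\end{Lemma}

\begin{proof}
As $\cS$ has no ridge, Lemma \ref{lem:reg} shows that the densities exist and that $f_n\to f$ in $L^1_{\mathrm{loc}}(\Omega_1)$.

The finite members of $\cS$ form a complete metric space under $\|\cdot\|_1$. It is the union of the closed sets $A_N$ on which $|\nu*_y\eta|\leq N$ almost everywhere in $B(o,\frac14)$. By Baire's theorem some $A_N$ has an interior point $\nu_0$. Every $\nu\in\cS$ of sufficiently small norm then satisfies $\nu_0+\nu\in A_N$, hence $\nu\in A_{2N}$. By homogeneity and rescaling, every $\nu$ obeying $\cS$ on $B(z,t)$ satisfies
\begin{equation}\label{eq:mean}
\|\nu*_y\eta_t\|_{L^\infty(B(z,t/4))}\leq c\,t^{-d}\,|\nu|(B(z,t)).
\end{equation}

We first apply this to $P_n$. Given $(x,y)\in\Omega$, choose $v$ with $\eta(v)>0$, fix a small $t$ and take $z=(x,y+tv)$. Integrating $P_n*_y\eta_t$ over $E\times B(y+tv,t/4)$, with $E\subseteq B(x,t/4)$, gives $(P_n)_w(E)\leq c\lambda(E)$. Here $w(y')=\int_{B(y+tv,t/4)}\eta_t(b-y')\dd b$ is continuous, nonnegative and positive at $y$. A covering argument now yields, for every compact $L\subseteq\Omega$, a constant $c$ with
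\begin{equation}\label{eq:bdd}
P_n\big(L\cap(E\times\R^l)\big)\leq c\,\lambda(E)\qquad\text{for all $n$ and all Borel sets }E\subseteq\R^k .
\end{equation}

Next let $G_n=P_n*_y\psi(-\,\cdot)$, so that $G_n(\cdot,v)$ is the density of $(P_n)_{\psi(\cdot-v)}$. On a fixed neighbourhood of $(x_0,0)$ the function $G_n$ obeys $\cS$, and by \eqref{eq:bdd} it satisfies $|G_n(x,v)-f_n(x)|\leq c|v|$ almost everywhere. By (S2) we may apply \eqref{eq:mean} to $G_n-f(x_0)$. For small $t$ this gives
$$
\|f_n-f(x_0)\|_{L^\infty(B(x_0,t/4))}\leq c\,t+c\,t^{-k}\int_{B(x_0,t)}|f_n-f(x_0)|\dd\lambda .
$$
For large $n$ the left-hand side is at least $|f_n(x_n)-f(x_0)|$. Let $n\to\infty$ and then $t\to0$.
\end{proof}

The second lemma converts a pole into bounded functions with a narrow peak. Its proof adapts the absorption argument familiar from interior estimates for elliptic equations. Fix a smooth probability density $\vartheta$ with compact support in $(-\frac18,\frac18)^l$, and put $\delta=2^{-d-1}$.

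\begin{Lemma}\label{lem:spike}
If $\cS$ has a pole, there are continuous functions $g_j\in\cS$ with $|g_j|\leq1$, $\|g_j\|_1\to0$ and $|(g_j*_y\vartheta)(o)|>\delta$.
\end{Lemma}

\begin{proof}
Suppose not. Then there is $\gamma>0$ such that $|(g*_y\vartheta)(o)|\leq\delta\sup|g|$ for all bounded continuous $g\in\cS$ with $\|g\|_1\leq\gamma\sup|g|$. For the other bounded continuous $g\in\cS$ we have $|(g*_y\vartheta)(o)|\leq\|g\|_1/\gamma$. After rescaling, every bounded continuous $g$ obeying $\cS$ on $B(z,t)$ satisfies
\begin{equation}\label{eq:absorb}
|(g*_y\vartheta_t)(z)|\leq\delta\sup_{B(z,t)}|g|+\gamma^{-1}t^{-d}\int_{B(z,t)}|g|\dd\lambda .
\end{equation}

Put $t_j=2^{-j-2}$ for $j\geq0$. Let $\eta^{(j)}$ be the density of $\sum_{i\geq j}t_iV_i$, where the $V_i$ are independent with density $\vartheta$. These densities are smooth, are supported in $[-\frac1{16},\frac1{16}]^l$, and satisfy $\eta^{(j)}=\vartheta_{t_j}*\eta^{(j+1)}$.

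Let $g$ be bounded, continuous and obey $\cS$ on $B(o,\frac78)$, and let $I$ be its $L^1$ norm on this cube. The functions $G_j=g*_y\eta^{(j)}$ obey $\cS$ on $B(o,\frac34)$ and have $L^1$ norm at most $I$ there. Let $N_j$ be the supremum of $|G_j|$ over $B(o,\frac14+\sum_{i<j}t_i)$. Applying \eqref{eq:absorb} to $G_{j+1}$ gives
$$
N_j\leq\delta N_{j+1}+\gamma^{-1}t_j^{-d}I .
$$
Since the $N_j$ are bounded and $2^d\delta=\frac12$, iteration yields $N_0\leq2\cdot4^d\gamma^{-1}I$.

Apply this to the mollifications of an arbitrary $\nu\in\cS$, for which $I$ stays bounded. In the limit, $\nu*_y\eta^{(0)}$ is bounded on $B(o,\frac14)$. Hence $\cS$ has no pole.
\end{proof}

\begin{Lemma}\label{lem:k1}
If $k=1$ and $\cS$ has no ridge, then $\cS$ has no pole.
\end{Lemma}

\begin{proof}
Let $\chi(x,y)=\alpha(x)\vartheta(o_l-y)$, where $0\leq\alpha\in C_c^\infty(0,1)$ and $\alpha(\frac12)=1$. For continuous $g\in\cS$ with $|g|\leq1$, the function $f=g_\chi$ is continuous on $\R$ and satisfies $|f|\leq c$, $\|f\|_1\leq c\|g\|_1$ and $f(\frac12)=(g*_y\vartheta)(o)$.

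Since there is no ridge, some $\kappa\in\Gamma$ has $\bar\kappa\neq0$. Let $q\geq1$ be the order of the first nonzero moment of $\bar\kappa$. We will show that, for all small $h$ and uniformly in $g$,
\begin{equation}\label{eq:k1}
|f(\tfrac12)|\leq c\,h^{1/q}+c\,h^{-1}\|f\|_1 .
\end{equation}
This rules out the functions of Lemma \ref{lem:spike} and so proves the assertion.

Let $\sigma$ be the sign of $b=\int(-v)^q\bar\kappa(v)\dd v/q!$. For $w\in C_c^\infty(\R)$ put
$$
A_h[w]=\sigma\int f(\tfrac12+hu)\,w^{(q)}(u)\dd u .
$$
By \eqref{eq:one} we have $T^\kappa_tf\geq-ct$. For $w\geq0$ and $0<r\leq1$, Taylor's formula therefore gives
\begin{align*}
-c\,rh\leq\int w(u)\,T^\kappa_{rh}f(\tfrac12+hu)\dd u
&=\int f(\tfrac12+hu)\int w(u-rv)\bar\kappa(v)\dd v\dd u\\
&=|b|\,r^qA_h[w]+O(r^{q+1}).
\end{align*}
Choosing $r=h^{1/q}$, we obtain, with $c$ depending on $w$,
\begin{equation}\label{eq:lower}
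A_h[w]\geq-c\,h^{1/q}\qquad\text{if }w\geq0 .
\end{equation}

For $e\in C_c^\infty(\R)$ with integral one put $E_h=\int f(\frac12+hu)e(u)\dd u$. Then $|E_h|\leq ch^{-1}\|f\|_1$, and $E_h\to f(\frac12)$ as $h\to0$. If $W\in C_c^\infty(\R)$ satisfies $W^{(q)}(u)=2e(2u)-e(u)$, then
\begin{equation}\label{eq:tele}
\sigma(E_{h/2}-E_h)=A_h[W].
\end{equation}

Suppose first that $q=1$, and take $W(u)=\int_u^{2u}e$. If $e\geq0$ is supported in $(1,2)$, then $W\geq0$. Summing \eqref{eq:tele} over $h,h/2,\dots$ and using \eqref{eq:lower} gives $\sigma(f(\frac12)-E_h)\geq-ch$. If $e\geq0$ is supported in $(-2,-1)$, then $W\leq0$, and we get $\sigma(f(\frac12)-E_h)\leq ch$. Together these bounds prove \eqref{eq:k1}.

Now let $q\geq2$. If $w\geq0$ is even and non-increasing on $[0,\infty)$, then $w(\cdot/2)-w\geq0$, and $A_h[w(\cdot/2)]=2^{1-q}A_{2h}[w]$. By \eqref{eq:lower},
$$
A_h[w]\leq2^{1-q}A_{2h}[w]+c\,h^{1/q}.
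$$
Since $A_h[w]$ is bounded and $2^{1-q+1/q}<1$, iterating up to a fixed scale gives $A_h[w]\leq ch^{1/q}$. Any $W\in C_c^\infty(\R)$ satisfies $|W|\leq w$ for such a function $w$. Applying \eqref{eq:lower} to $w\pm W$ then shows that $|A_h[W]|\leq ch^{1/q}$.

Finally choose $e$ with vanishing moments of orders $1,\dots,q-1$. The moments of $2e(2\,\cdot)-e$ of orders $0,\dots,q-1$ vanish, so a function $W$ as in \eqref{eq:tele} exists. Summation gives $|f(\frac12)-E_h|\leq ch^{1/q}$, and \eqref{eq:k1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pole}]
Vague convergence is determined by countably many smooth nonnegative test functions. Hence Lemma \ref{lem:ae} with $x_n=x_0$ shows that (b) implies (a). We have already seen that (b) implies (c), and for $k=1$ the converse is Lemma \ref{lem:k1}.

Suppose that $\cS$ has a pole, and let $g_j$ be as in Lemma \ref{lem:spike}. We move the peaks across the cube, in the spirit of \cite[Example 3.3]{KFT}. For $a\in[0,\frac12]^k$ the function
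$$
g_{j,a}(x,y)=g_j\big(a+\tfrac x2,\;o_l+\tfrac{y-o_l}{2}\big)
$$
belongs to $\cS$ and has norm $\|g_{j,a}\|_1\leq2^d\|g_j\|_1$. With $\psi(y)=\vartheta_2(o_l-y)$ we have
$$
\int g_{j,a}(x,y)\psi(y)\dd y=(g_j*_y\vartheta)(a+\tfrac x2,o_l).
$$
By continuity, for each $j$ there are finitely many $a$ such that, for every $x\in Q_k$, one of these integrals exceeds $\delta$ in modulus. Listing all the resulting functions gives a sequence $\tilde g_n\in\cS$ with
\begin{equation}\label{eq:spikes}
|\tilde g_n|\leq1,\qquad\|\tilde g_n\|_1\to0,\qquad
\limsup_{n\to\infty}\Big|\int\tilde g_n(x,y)\psi(y)\dd y\Big|\geq\delta\quad\text{for all }x\in Q_k .
\end{equation}
The probability measures with densities proportional to $1+\tilde g_n$ converge to $\lambda$ and violate (a).
\end{proof}

\section{Copulas with shape-constrained Markov kernels}

Dependence properties are often imposed on conditional probabilities rather than on the joint law. In this section and in Section 7, $\cS$ is a shape constraint on $Q_k$ (so that $l=0$), and
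$$
\cC_\cS=\{C\in\cC_k:\ F_C(\cdot,y)\in\cS\text{ for every }y\in[0,1]\}.
$$
For example, the non-increasing functions give the stochastically increasing copulas. The class $\cC_\cS$ is rich enough to reflect $\cS$. Indeed, if $g\in\cS$, $|g|\leq1$ and $\bar g=\int g\dd\lambda$, then
\begin{equation}\label{eq:Cg}
F_{C_g}(x,y)=y+\tfrac12\,y(1-y)\,(g(x)-\bar g)
\end{equation}
defines a copula $C_g\in\cC_\cS$ with density $1+\frac12(1-2y)(g(x)-\bar g)$.

\begin{Th}\label{th:cop}
The following are equivalent:
\begin{enumerate}
\item[(a)] Uniform convergence and $D_1$-convergence coincide in $\cC_\cS$.
\item[(b)] $\xi$ is continuous on $(\cC_\cS,d_\infty)$.
\item[(c)] $\cS$ has no ridge.
\item[(d)] Every member of $\cS$ is absolutely continuous.
\item[(e)] There is $c$ such that $D_1(C,C')\leq c\,d_\infty(C,C')^{1/(k+1)}$ for all $C,C'\in\cC_\cS$.
\end{enumerate}
Uniform convergence and weak conditional convergence coincide in $\cC_\cS$ if and only if every member of $\cS$ is a locally bounded function. For $k=1$ this is equivalent to (a)--(e).
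\end{Th}

\begin{proof}
Lemma \ref{lem:reg} shows that (c) implies (d), and the hyperplane measure gives the converse.

Assume (c), fix $y$, and extend $f=F_C(\cdot,y)-F_{C'}(\cdot,y)$ by zero. The function $H(x)=\int_{(-\infty,x]}f\dd\lambda$ is bounded by $d_\infty(C,C')$, and $\Phi_h*f=(\partial_1\cdots\partial_k\Phi_h)*H$. By \eqref{eq:reg},
$$
\int_{Q_k}|f|\dd\lambda\leq c\,h+c\,h^{-k}d_\infty(C,C').
$$
Optimizing $h$ and integrating over $y$ gives (e). Clearly (e) implies (a), and (a) implies (b).

If $\cS$ has a ridge with direction $\theta$, let $g_j(x)=\cos(j\theta\cdot x)$. By the Riemann--Lebesgue lemma, $C_{g_j}\to\Pi$ uniformly, while
\begin{equation}\label{eq:40}
\xi(C_{g_j})=\frac1{20}\int(g_j-\bar g_j)^2\dd\lambda\longrightarrow\frac1{40}.
\end{equation}
Hence (b) implies (c).

Suppose that $\cS$ has no pole and that $C_n\to C$ uniformly in $\cC_\cS$. For each rational $y\in(0,1)$, the probability densities $F_{C_n}(\cdot,y)/y$ belong to $\cS$ and converge weakly to $F_C(\cdot,y)/y$. By Lemma \ref{lem:ae} they converge almost everywhere. For almost every $x$ the conditional distribution functions thus converge on a dense set, and $C_n\xrightarrow{\mathrm{wcc}}C$.

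If $\cS$ has a pole, take $\tilde g_n$ from \eqref{eq:spikes}. Then $C_{\tilde g_n}\to\Pi$ uniformly, but the kernels \eqref{eq:Cg} converge to the uniform distribution at no point $x$. The last assertion follows from Lemma \ref{lem:k1}.
\end{proof}

\begin{Ex}
For $k\geq2$ three behaviours occur. If the conditional probabilities are non-increasing in each variable, or convex, then uniform, $D_1$- and weak conditional convergence all coincide. If they are subharmonic, uniform convergence implies $D_1$-convergence but not weak conditional convergence. If they are supermodular, every function of $x_1$ is admissible, and even continuity of $\xi$ fails.
\end{Ex}

\section{Archimedean and Extreme Value copulas}

In this section we consider $d$-variate copulas and condition on the first $k<d$ coordinates, which need not be independent.

\subsection{Archimedean copulas}
Let $C(u)=\varphi^-(\varphi(u_1)+\dots+\varphi(u_d))$ be Archimedean, with generator normalized by $\varphi(\frac12)=1$ and pseudoinverse $\varphi^-$. If $U\sim C$, the law $P$ of $(\varphi(U_1),\dots,\varphi(U_d))$ on $(0,\infty)^d$ has survival function $\varphi^-(z_1+\dots+z_d)$. It therefore obeys $\cS_V$ for the hyperplane $V=\{v:\sum v_i=0\}$. This hyperplane projects onto $\R^k$ for every $k<d$, so by Example \ref{ex:basic}(ii) there is no pole. We recover the following result of \cite{Kas,KDT,KFT}, with no need to treat strict and non-strict generators separately.

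\begin{Cor}
If $d$-variate Archimedean copulas $C_n$ converge uniformly to an Archimedean copula $C$, then $C_n\xrightarrow{\mathrm{wcc}}C$ for every $k<d$.
\end{Cor}

\begin{proof}
Convergence of the bivariate margins gives $\varphi_n\to\varphi$ on $(0,1]$, a classical fact recalled in \cite[Theorem 4.1]{KFT}. Hence $\varphi_n^-\to\varphi^-$ locally uniformly and $P_n\to P$ weakly.

By \cite{MN}, the function $(-1)^k(\varphi_n^-)^{(k)}$ is non-increasing, where the derivative of order $d-1$ is one-sided. Its value at $x_1+\dots+x_k$ is $m_{P_n}(x)$. These monotone functions converge as distributions, and thus converge continuously at every continuity point of their limit.

For $u\in Q_k$ put $x^{(n)}=(\varphi_n(u_i))_{i\leq k}$ and $x=(\varphi(u_i))_{i\leq k}$. Generators are locally bi-Lipschitz on $(0,1)$, so preimages of null sets are null. For almost every $u$ we therefore have $m_{P_n}(x^{(n)})\to m_P(x)$ and, by Lemma \ref{lem:ae},
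$$
m_{P_n}(x^{(n)})K_{P_n}(x^{(n)},\cdot)\to m_P(x)K_P(x,\cdot)\quad\text{vaguely}.
$$
The law of $(U_1,\dots,U_k)$ is absolutely continuous and is carried by the set where $m_P(x)>0$. There the kernels converge weakly, and so do their coordinatewise images under $\varphi_n^-$.
\end{proof}

\subsection{Extreme Value copulas}
The Extreme Value copulas are the functions $C(u)=\exp(-\ell(-\log u_1,\dots,-\log u_d))$ with $\ell(z)=\E\max_iz_iW_i$, where $W_i\geq0$ and $\E W_i=1$ (see \cite{GS}). The underlying exponent measure $\Lambda$ is homogeneous of order $-1$. In logarithmic coordinates, $e^{z_1}\Lambda(\mathrm dz)$ is thus invariant along the diagonal. The diagonal projects onto $\R^k$ only if $k=1$, and for $k\geq2$ there is a ridge with direction $(1,-1,0,\dots,0)$. Since the copula is not linear in $\Lambda$, Theorem \ref{th:ridge} does not apply to it directly, but the ridge shows how to build a counterexample.

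\begin{Th}\label{th:ev}
Let $1\leq k<d$. Among $d$-variate Extreme Value copulas, uniform convergence implies weak conditional convergence if and only if $k=1$. For $k=d-1\geq2$, the dependence measure $\xi$ is not continuous on this class.
\end{Th}

Here $\xi$ is defined as in Section 2, with $\mathrm dx$ replaced by the law of the conditioning coordinates (see \cite{AC}).

\begin{proof}
Write $(X,Y)=-\log U$, so that $(X,Y)$ has survival function $e^{-\ell}$. For $k=1$ the convexity argument of \cite{KFT} applies. We have $\mathbb P(Y>y\mid X=x)=\partial_1\ell(x,y)e^{x-\ell(x,y)}$. For each $y$ with rational coordinates the convex functions $\ell_n(\cdot,y)$ converge, so their derivatives converge outside a countable set. This gives weak conditional convergence.

For $k\geq2$ it suffices to treat $k=2$, $d=3$, because independent coordinates can be added to $X$ and $Y$. Let $W$ be uniform on $(0,2)$, let $\varepsilon_n(w)\in\{0,1\}$ be the parity of $\lfloor nw\rfloor$, and put
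$$
\ell_n(x_1,x_2,y)=\E\max\{x_1,\;x_2W,\;2y\,\varepsilon_n(W)\}.
$$
Then $\ell_n\to\ell$, where $\ell$ is obtained by replacing $\varepsilon_n(W)$ with a fair Bernoulli variable independent of $W$. The law of $X$ does not depend on $n$. It has a density $m$ which is positive for $0<x_1<2x_2$ and zero elsewhere. The conditional survival function $S_n(x,y)$ of $Y$ satisfies
$$
m\,S_n=\partial_1\partial_2e^{-\ell_n}=e^{-\ell_n}\big(\partial_1\ell_n\,\partial_2\ell_n-\partial_1\partial_2\ell_n\big),
$$
and the same formula holds for the limit, with $S$ and $\ell$.

On the set $R=\{0<x_1<2\min(x_2,y)\}$ we have
\begin{align*}
\partial_1\ell_n&=\frac12\int_0^{x_1/x_2}(1-\varepsilon_n(w))\dd w,\\
\partial_2\ell_n&=\E\big[W(1-\varepsilon_n(W))\mathbf 1_{\{x_2W>x_1\}}\big]+\E\big[W\varepsilon_n(W)\mathbf 1_{\{x_2W>2y\}}\big].
\end{align*}
Both converge to the corresponding derivatives of $\ell$. In contrast, almost everywhere on $R$,
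$$
-\partial_1\partial_2\ell_n=\frac{x_1}{2x_2^2}\big(1-\varepsilon_n(x_1/x_2)\big),\qquad
-\partial_1\partial_2\ell=\frac{x_1}{4x_2^2}.
$$
Consequently $m\,|S_n-S|\to e^{-\ell}x_1/(4x_2^2)>0$ almost everywhere on $R$. For $P^X$-almost every $x$, the conditional distributions thus fail to converge to that of the limit.

Finally, $F_{C_n}\to F_C$ weakly in the $L^2$ space that appears in the definition of $\xi$. Hence $\xi(C_n)-\xi(C)=6\|F_{C_n}-F_C\|_2^2+o(1)$, and the lower limit of this expression is positive by Fatou's lemma.
\end{proof}

\section{Consequences for the estimation of kernels and dependence measures}

We return to the setting of Section 5. Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be a random sample from $C\in\cC_\cS$, and put
$$
\hat F_n(x,y)=\frac1n\sum_{i=1}^n\Phi_h(x-X_i)\mathbf 1_{\{Y_i\leq y\}},\qquad h=n^{-1/(k+2)}.
$$
For $k=1$ and $n\geq2$, order the sample by the $X_i$, let $Y_{[i]}$ be the $i$-th response in this order, and let $R_i$ be its rank. Chatterjee's coefficient \cite{Cha} is
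$$
\xi_n=1-\frac{3}{n^2-1}\sum_{i<n}|R_{i+1}-R_i| .
$$
Neither estimator depends on $\cS$.

\begin{Th}\label{th:est}
Let $\cS$ be a shape constraint on $Q_k$.
\begin{enumerate}
\item[(i)] If $\cS$ has a ridge, then for every $n$ and every estimator $\hat\xi$,
$$
\sup_{C\in\cC_\cS}\E|\hat\xi-\xi(C)|\geq\frac1{80}.
$$
\item[(ii)] If $\cS$ has no ridge, then
$$
\sup_{C\in\cC_\cS}\E\int_{Q_{k+1}}|\hat F_n-F_C|\dd\lambda\leq c\,n^{-1/(k+2)}.
$$
If moreover $k=1$, then $\sup_{C\in\cC_\cS}\E|\xi_n-\xi(C)|\leq c\,n^{-1/2}$.
\end{enumerate}
\end{Th}

In case (ii), truncating $\hat F_n$ to $[0,1]$ and plugging it in estimates $\zeta_1$ and $\xi$ at the rate $n^{-1/(k+2)}$. The existence of a uniformly consistent estimator of $\xi$ is therefore equivalent to conditions (a)--(e) of Theorem \ref{th:cop}.

\begin{proof}
(i) We may assume $0\leq\hat\xi\leq1$. The densities of the copulas $C_{g_j}$ in \eqref{eq:40} are bounded by $2$ and converge weak$^*$ to $1$. The same convergence holds for their $n$-fold products, as one sees by testing against product functions. Hence $\E_{C_{g_j}}\hat\xi\to\E_\Pi\hat\xi$ as $j\to\infty$. Since $\xi(C_{g_j})\to\frac1{40}$ and $\xi(\Pi)=0$, the claim follows.

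(ii) We have $\E\hat F_n(\cdot,y)=\Phi_h*F_C(\cdot,y)$, so by \eqref{eq:reg} the integrated bias is at most $ch$. The variance is at most $\|\Phi\|_2^2/(nh^k)$ at every point. This proves the first bound.

Now let $k=1$ and put $Z_n=\frac1n\sum_{i<n}|Y_{[i+1]}-Y_{[i]}|$. The empirical distribution function of the $Y_i$ has expected uniform error $O(n^{-1/2})$, so $\E|\xi_n-(1-3Z_n)|\leq cn^{-1/2}$. Replacing one observation changes $Z_n$ by at most $6/n$. Hence $\operatorname{Var}Z_n\leq c/n$ by the Efron--Stein inequality.

It remains to bound the bias. Let $F_i$ be the conditional distribution function at the $i$-th smallest predictor. Then
$$
\E(Z_n\mid X_1,\dots,X_n)=\frac1n\sum_{i<n}\int_0^1\Big(F_i(1-F_i)+F_{i+1}(1-F_{i+1})+(F_{i+1}-F_i)^2\Big)\dd y .
$$
Up to $O(1/n)$, the first two terms contribute $2\iint F_C(1-F_C)=(1-\xi(C))/3$ to $\E Z_n$. By \eqref{eq:reg} with $h=\sqrt s$ we have $\|F_C(\cdot+s,y)-F_C(\cdot,y)\|_1\leq c(h+s/h)\leq c\sqrt s$. Two predictors at distance $s$ are neighbours with probability $(1-s)^{n-2}$. The third term therefore contributes at most
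$$
c\,(n-1)\int_0^1\sqrt s\,(1-s)^{n-2}\dd s\leq c\,n^{-1/2}.\qedhere
$$
\end{proof}

The last example shows that the exponents $1/(k+1)$ in Theorem \ref{th:cop} and $1/(k+2)$ in Theorem \ref{th:est} cannot be improved. In both respects, monotonicity is a weakest constraint among those without a ridge.

\begin{Ex}
Let $\cS$ consist of the functions that are non-increasing in each variable, and put $g_0(x)=\frac1{2k}\sum_i(\frac12-x_i)$. Choose $b_0\in C_c^\infty(Q_k)$ such that $b=\partial_1\cdots\partial_kb_0$ is nonzero and that $b$ and its first partial derivatives are bounded by $\frac1{2k}$. For $1/h\in\mathbb N$, divide $Q_k$ into cells $a+hQ_k$. Given signs $\varepsilon_a$, let
$$
g=g_0+h\sum_a\varepsilon_a\,b\Big(\frac{\cdot-a}{h}\Big).
$$
Then $g\in\cS$, $|g|\leq1$ and $\bar g=0$. The distance $D_1(C_g,C_{g_0})$ is a fixed positive multiple of $h$, whereas $d_\infty(C_g,C_{g_0})\leq ch^{k+1}$. This shows that the first exponent is optimal.

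The densities of the copulas $C_g$ lie in $[\frac12,\frac32]$. Changing one sign changes $F_{C_g}$ only over the corresponding cell, by a fixed multiple of $h^{k+1}$ in $L^1$. The squared Hellinger distance between the two laws is at most $ch^{k+2}$. For $h$ of order $n^{-1/(k+2)}$, Assouad's lemma \cite[Section 2.7.2]{Tsy} shows that every estimator of $F_C$ has maximal $L^1$ risk of order at least $n^{-1/(k+2)}$.
\end{Ex}

\end{document}
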